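\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{{\mathbb K}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\adj}{adj}

\title{Quadratic algebras with three generators and six relations:
a short proof of the Iyudu--Shkarin classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polishchuk and Positselski asked which power series are Hilbert series of
quadratic algebras with $\dim A_1=\dim A_2=3$, and which of them belong to
Koszul algebras. Iyudu and Shkarin found the answer: eleven series occur, and
eight of them occur for Koszul algebras. We give a short proof of both
statements over an arbitrary field. Eight of the eleven series come from one
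persistence lemma, and the other algebras are handled by means of a linear map
$T$ with $u\cdot Tu=0$. All the Koszul examples are treated at once, and the
only delicate case of non-Koszulity reduces to the inequality $85>2\cdot42$.
\end{abstract}

\section{Introduction}

The Hilbert series is among the most basic invariants of a quadratic algebra.
Even so, it is hard to say which series can occur for a given number of
generators and relations, and which of these are compatible with the Koszul
property. This note concerns three generators and six relations, a class which
contains the exterior algebra on three generators and the duals of the
three-dimensional Sklyanin algebras. Our general reference is the book
\cite{PP}.

Let $\K$ be any field. Given a finite-dimensional vector space $V$ and a
subspace $R\subset V\otimes V$, the {\it quadratic algebra} $A=A(V,R)$ is the
tensor algebra of $V$ modulo the ideal generated by $R$. We identify $A_1$ with
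$V$ and write
$$
a_n=\dim A_n,\qquad H_A(t)=\sum_{n\geq0}a_nt^n,\qquad A_+=\bigoplus_{n\geq1}A_n.
$$
Because the relations are generated by $R$, multiplication in $A$ gives exact
sequences
\begin{equation}\label{pres}
A\otimes R\to A\otimes V\to A_+\to0,\qquad
R\otimes A\to V\otimes A\to A_+\to0
\end{equation}
of graded left and right $A$-modules respectively.

The {\it dual} of $A$ is $A^!=A(V^*,R^\perp)$, where
$R^\perp\subset V^*\otimes V^*$ is the annihilator of $R$. The algebra $A$ is
{\it Koszul} if the right (equivalently, left) module $\K=A/A_+$ has a graded
free resolution whose $i$-th term is generated in degree $i$ for every $i$.
By \cite[Chapter~2]{PP}, every Koszul algebra satisfies
\begin{equation}\label{dual}
H_A(-t)\,H_{A^!}(t)=1.
\end{equation}

The description of Hilbert series for small $a_1$ and $a_2$ in
\cite[Chapter~6, Section~5]{PP} leaves the case $a_1=a_2=3$ open. Iyudu and
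Shkarin \cite{IS} settled it by the following two theorems.

\begin{theorem}\label{main1}
A power series is the Hilbert series of a quadratic $\K$-algebra with
$a_1=a_2=3$ if and only if it is one of
$H_j=1+3t+3t^2+\sum_{n\geq3}a_nt^n$, $1\leq j\leq11$, with the following
coefficients:
$$
\begin{array}{c|l@{\qquad\quad}c|l}
j&a_3,a_4,a_5,a_6,\dots&j&a_3,a_4,a_5,a_6,\dots\\ \hline
1&0,0,0,0,\dots&7&2,2,2,2,\dots\\
2&1,0,0,0,\dots&8&3,3,3,3,\dots\\
3&1,1,1,1,\dots&9&4,4,4,4,\dots\\
4&2,0,0,0,\dots&10&4,5,6,7,\dots\quad(a_n=n+1)\\
5&2,1,0,0,\dots&11&5,8,13,21,\dots\quad(a_{n+2}=a_{n+1}+a_n)\\
6&2,1,1,1,\dots&&
\end{array}
$$
\end{theorem}

\begin{theorem}\label{main2}
There is a Koszul $\K$-algebra with Hilbert series $H_j$ if and only if
$j\notin\{1,3,4\}$.
\end{theorem}

The case $j=5$ is of particular interest. The dual of such an algebra is Koszul,
has three generators and has global dimension four, so it disproves
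\cite[Chapter~7, Conjecture~2]{PP}. Dotsenko and Roy Chowdhury \cite{DR}
reproved the Koszulity of this one example with the Anick resolution. We are not
aware of another proof of the two theorems in full.

The proof in \cite{IS} divides the spaces $R$ into three types by a computation
with determinants. It reduces one type to twelve normal forms and another to
Jordan forms, and analyses Gr\"obner bases in each case. Gr\"obner bases of the
dual algebras then decide Koszulity. Our purpose is to prove both theorems
without these computations.

From \cite{IS} we keep the idea of separating the algebras with $A_2=zV$ or
$A_2=Vz$ for some $z\in V$, for which $a_n$ cannot increase. We show that in
this case the sequence $a_2,a_3,\dots$ decreases strictly until it becomes
constant. There are eight such sequences starting with $3$, and they give
exactly $H_1,\dots,H_8$. For the other algebras we use the following lemma.

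\begin{lemma}\label{key}
Let $A$ be a quadratic algebra over an infinite field with $a_1=a_2=3$. If
$uV\neq A_2$ for all $u\in V$, then there is a non-zero linear map $T:V\to V$
such that $u\cdot Tu=0$ in $A$ for all $u\in V$.
\end{lemma}

Section~2 shows that no series other than $H_1,\dots,H_{11}$ can occur, and
Section~3 contains the proof of Lemma~\ref{key}. In Section~4 we realize the
eleven series and settle Koszulity. The only results quoted without proof are
(\ref{dual}) and the diamond lemma for a single relation.

Products of elements and of subspaces are always taken in the algebra, a product
of subspaces being the span of the products of their elements. We describe some
algebras on generators $x,y,z$ by listing in square brackets the words of length
two which are {\bf not} set to zero, together with any equality imposed on them.
For example, $[xy,\,yz,\,zx=zy]$ has the relations $xx$, $xz$, $yx$, $yy$, $zz$
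and $zx-zy$.

\section{Possible series}

The aim of this section is the following statement. Its second part will be
needed for Theorem~\ref{main2}.

\begin{proposition}\label{list}
The Hilbert series of a quadratic algebra $A$ with $a_1=a_2=3$ is one of
$H_1,\dots,H_{11}$. If $H_A=H_4$ and $\K$ is algebraically closed, then
$A_2=zV$ or $A_2=Vz$ for some $z\in V$.
\end{proposition}

We derive it from two lemmas. The first is an elementary statement in the spirit
of Gotzmann's persistence theorem \cite{Go}.

\begin{lemma}\label{persist}
Let $A$ be a quadratic algebra such that $A_k=zA_{k-1}$ for some $z\in V$ and
$k\geq2$. Then $a_{n+1}\leq a_n$ for all $n\geq k$. If equality holds for some
$n\geq k$, then it holds for all larger $n$.
\end{lemma}

\begin{lemma}\label{degen}
Let $A$ be a quadratic algebra over an algebraically closed field with
$a_1=a_2=3$ and $a_3\geq2$. If $uV\neq A_2$ and $Vu\neq A_2$ for all $u\in V$,
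then $H_A\in\{H_7,H_9,H_{10},H_{11}\}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{list}]
Extension of scalars and passage to the opposite algebra preserve $H_A$. In
particular, we may take $\K$ algebraically closed.

If $A_2=zV$ or $A_2=Vz$ for some $z$, apply Lemma~\ref{persist} with $k=2$ to
$A$ or to its opposite. The sequence $3=a_2,a_3,\dots$ decreases strictly until
it becomes constant, so it is determined by the set of its values below $3$.
The eight subsets of $\{0,1,2\}$ give $H_1,\dots,H_8$.

If $a_3\leq1$, then $A_3$ is spanned by one product $zuv$ with $z,u,v\in V$.
Hence $A_3=zA_2$, and Lemma~\ref{persist} with $k=3$ gives $H_1$, $H_2$ or $H_3$.

Lemma~\ref{degen} covers all other algebras. The series $H_4$ appears only in
the first of these three cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{persist}]
Multiplying $A_k=zA_{k-1}$ on the right by powers of $V$, we see that left
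multiplication by $z$ maps $A_{n-1}$ onto $A_n$ for all $n\geq k$. This proves
the inequalities. By (\ref{pres}), we have a commutative diagram with exact rows
$$
\begin{array}{ccccccc}
A_{n-1}\otimes R&\longrightarrow&A_n\otimes V&\longrightarrow&A_{n+1}&\longrightarrow&0\\
\downarrow&&\downarrow&&\downarrow\\
A_n\otimes R&\longrightarrow&A_{n+1}\otimes V&\longrightarrow&A_{n+2}&\longrightarrow&0
\end{array}
$$
whose vertical maps are left multiplications by $z$. If $n\geq k$ and
$a_{n+1}=a_n$, then the left vertical map is surjective and the middle one is
bijective. Therefore the right one is bijective, and $a_{n+2}=a_{n+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{degen}]
Take $T$ from Lemma~\ref{key}. The trilinear map
$(u,v,w)\mapsto u\cdot Tv\cdot T^2w$ vanishes when $u=v$ and when $v=w$, so it
factors through the one-dimensional space $\Lambda^3V$. If $T$ were invertible,
its values would span $A_3$, contrary to $a_3\geq2$. Thus $T$ has rank $2$ or $1$.

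\medskip
{\bf Case 1:} $T$ has rank $2$. Put $M=TV$ and let $x$ span $\ker T$. The
bilinear map $(u,v)\mapsto u\cdot Tv$ is alternating and vanishes for $v=x$, so
it factors through the one-dimensional space $\Lambda^2(V/\K x)$. Hence
$VM=\K p$ for some $p\in A_2$. For every $z\in V\setminus M$ we have
$A_2=\K p+Vz$ and $\dim Vz\leq2$. Therefore
\begin{equation}\label{sum}
p\neq0,\qquad \dim Vz=2,\qquad A_2=\K p\oplus Vz.
\end{equation}
A non-zero alternating form on a plane is non-degenerate, so
\begin{equation}\label{nondeg}
uM=\K p\ \text{ for }u\in V\setminus\K x,\qquad
Vm=\K p\ \text{ for }m\in M\setminus\{0\}.
\end{equation}

We claim that $xV=0$. Fix $z\in V\setminus M$. By (\ref{sum}), the elements
$u\in V$ with $uz=0$ form a line $\K w$. For any $m\in M$ there is a non-zero
$u\in V$ with $u(z+m)=0$, since $V(z+m)\neq A_2$. The sum in (\ref{sum}) is
direct, so $uz=um=0$. Thus $u\in\K w$ and $wm=0$. This shows that $wV=0$, and
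(\ref{nondeg}) forces $w\in\K x$, proving the claim.

Next, $pM=0$. Indeed, for $m'\in M$ the linear map $M\to\K p$, $m\mapsto mm'$,
kills some $m\neq0$. As $p\in Vm$, we get $pm'=0$.

If $x\notin M$, then (\ref{sum}) with $z=x$ gives $A_3=pV+VxV=\K px$, contrary
to $a_3\geq2$. Hence $M=\spann\{x,y\}$ for some $y$, and $x,y,z$ is a basis
of $V$. By (\ref{nondeg}), $p\in Vx$ and $p\in yM$. Consequently $pV=0$ and
$Vp\subset(Vy)M=pM=0$. So $\K p$ is an ideal, and the quadratic algebra
$A/\K p$ agrees with $A$ in degrees $n\geq3$. Its space of relations has
dimension $7$ and contains $x\otimes V+V\otimes M$, which also has dimension
$7$. Thus $A/\K p=[yz,\,zz]$. This algebra has the basis $yz^{n-1},z^n$ in each
degree $n\geq2$, and so $H_A=H_7$.

\medskip
{\bf Case 2:} $T$ has rank $1$. Let $y$ span $TV$. Then $uy=0$ for all
$u\notin\ker T$, and hence $Vy=0$. The opposite algebra also satisfies the
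hypotheses of the lemma, and we are done if it falls under Case~1. We may
therefore assume that $xV=0$ for some non-zero $x\in V$ as well.

Suppose first that $x$ and $y$ are linearly independent, and extend them to a
basis $x,y,z$. Then $R$ is spanned by the five-dimensional space
$x\otimes V+V\otimes y$ and one non-zero element
$$
f=\alpha\,yx+\beta\,yz+\gamma\,zx+\delta\,zz.
$$
Moreover, $A_3=VzV=\spann\{y,z\}\cdot z\cdot\spann\{x,z\}$. Multiplying the
relation $f$ by $V$ on either side gives
$$
(\beta y+\delta z)zV=0,\qquad Vz(\gamma x+\delta z)=0.
$$
If both linear forms in parentheses were non-zero, we would have $a_3\leq1$.
Passing to the opposite algebra and interchanging $x$ and $y$ swaps $\beta$ and
$\gamma$, so we may assume $\beta=\delta=0$. Then $f=(\alpha y+\gamma z)x$. If
$\gamma=0$, then $A=[yz,\,zx,\,zz]$ has the basis
$z^n,\,yz^{n-1},\,z^{n-1}x,\,yz^{n-2}x$ in degree $n\geq3$, and $H_A=H_9$. If
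$\gamma\neq0$, take $\alpha y+\gamma z$ as the new $z$. Then
$A=[yx,\,yz,\,zz]$ has the basis $z^n,\,yz^{n-1}$ in degree $n\geq3$, and
$H_A=H_7$.

Suppose now that $x$ and $y$ are proportional. Then $\K x$ is an ideal, and
$A/\K x$ agrees with $A$ in degrees $n\geq2$. It has two generators and one
quadratic relation $f$. A binary quadratic form over $\K$ has a non-trivial
zero, so the generators $u,v$ can be chosen so that
$f=\alpha\,uv+\beta\,vu+\gamma\,vv$. If $\alpha=\beta=0$, the words avoiding
$vv$ form a basis. They are counted by the Fibonacci numbers, and $H_A=H_{11}$.
Otherwise we may assume $\alpha\neq0$, passing to the opposite algebra if
necessary. In the degree-lexicographic order with $u>v$, the leading word $uv$
of $f$ does not overlap itself. By the diamond lemma \cite{Be}, the words
avoiding it, namely the $v^iu^j$, form a basis. Hence $H_A=H_{10}$.
\end{proof}

\section{Proof of Lemma~\ref{key}}

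The idea is to factor an adjugate matrix of rank one. Testa uses the same device
to classify singular $3\times3$ matrices of linear forms
\cite[Lemmas~1 and~2]{Te}. We give the argument in full.

Let $N$ be a matrix of forms of degree $d$ in $\K[u_1,u_2,u_3]$ which has rank
one over the field of fractions. Then
\begin{equation}\label{factor}
N=cr\ \text{ for a column $c$ and a row $r$ of forms with }\deg c+\deg r=d.
\end{equation}
To see this, let $c$ be a non-zero column of $N$ divided by the greatest common
divisor of its entries. Each column of $N$ is $c$ times a rational function. The
reduced denominator of this function divides every entry of $c$, so it is
constant. These functions are thus forms of degree $d-\deg c$, and they make up
the row $r$.

\begin{proof}[Proof of Lemma~\ref{key}]
Choose bases in $V$ and $A_2$, and let $L$ be the matrix of the map
$V\to A_2$, $v\mapsto uv$. Its entries are linear forms in the coordinates
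$u_1,u_2,u_3$ of $u$. Since this map is never surjective and $\K$ is infinite,
$\det L=0$ as a polynomial. As $L\neq0$, its rank over the field of fractions is
$1$ or $2$. It suffices to find a non-zero column $s$ of forms of degree $0$ or
$1$ with $Ls=0$. Indeed, after multiplying $s$ by $u_1$ if it is constant, we can
put $Tu=s(u)$.

If $L$ has rank $1$, write $L=cr$ as in (\ref{factor}). The products $uv$ span
$A_2$, so they do not lie on one line, and $c$ is not constant. Hence $r$ is
constant, and we take for $s$ any non-zero constant column with $rs=0$.

If $L$ has rank $2$, its adjugate $\adj L$ is a non-zero matrix of quadratic
forms with $L\cdot\adj L=\adj L\cdot L=0$. In particular, $\adj L$ has rank one.
Write $\adj L=cr$ as in (\ref{factor}), so that $Lc=0$ and $rL=0$. If $r$ were
constant, it would define a non-zero functional on $A_2$ vanishing on all
products $uv$, which is impossible. Hence $\deg c\leq1$, and we take $s=c$.
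\end{proof}

\section{Algebras with Hilbert series $H_j$}

Table~\ref{tab} lists quadratic algebras $Q_1,\dots,Q_{11}$, defined over every
field, with $a_1=a_2=3$. Most of them appear in \cite{IS}. In particular, $Q_5$
and $Q_6$ are the two non-monomial Koszul examples found there, written in bases
which make their syzygies visible.

\begin{table}[ht]
\caption{The algebras $Q_j$}\label{tab}
\medskip
\centering
\begin{tabular}{|r|l|l|}
\hline
$j$&$Q_j$&basis in degrees $n\geq3$\\
\hline
1&$[xy,\,xz,\,xx=yz]$&empty\\
2&$[xy,\,xz,\,yz]$&$xyz$\\
3&$[yx,\,zz,\,yz=zx]$&$z^n$\\
4&$[xy,\,xz,\,xx=yx]$&$xxy$, $xxz$\\
5&$[xy,\,yz,\,zx=zy]$&$xyz$, $yzx$, $xyzx$\\
6&$[xx,\,yz,\,zx=zy]$&$yzx$, $x^n$\\
7&$[yx,\,yz,\,zz]$&$z^n$, $yz^{n-1}$\\
8&$[xx,\,yy,\,zz]$&$x^n$, $y^n$, $z^n$\\
9&$[yz,\,zx,\,zz]$&$z^n$, $yz^{n-1}$, $z^{n-1}x$, $yz^{n-2}x$\\
10&$[yy,\,zy,\,zz]$&$z^iy^{n-i}$ for $0\leq i\leq n$\\
11&$[yz,\,zy,\,zz]$&words in $y,z$ avoiding $yy$\\
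\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main1}]
In view of Proposition~\ref{list}, we only need to check the last column of the
table, which gives $H_{Q_j}=H_j$. Call a word {\it allowed} if all its subwords
of length two appear in the brackets. The equality in the brackets, if there is
one, generates a congruence on words. Since all other relations are monomials,
the congruence classes consisting entirely of allowed words form a basis, and
all other words vanish. This settles the six monomial algebras.

In $A=Q_1$ we have $A_2=xV$, so $A_3=xxV=yzV=0$.

In $Q_3$ the allowed words of length three other than $zzz$ are $yzx$, $yzz$ and
$zzx$. They equal $zxx$, $zxz$ and $zyz$ respectively, and so vanish. This
leaves the words $z^n$, each of which is alone in its class.

In $A=Q_4$ we have $A_2=xV$, and hence $A_n=x^{n-1}V$. Here $xxx=yxx=yyx=0$,
while the classes $\{xxy,yxy\}$ and $\{xxz,yxz\}$ consist of allowed words.

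In $Q_5$ and $Q_6$, for each letter $v$ one of $xv$ and $yv$ vanishes, so
$zxv=zyv=0$. Thus $z$ can occupy only the last two positions of a non-zero word.
The allowed words of length at least three with this property make up the
classes $\{xyz\}$, $\{yzx,yzy\}$ and $\{xyzx,xyzy\}$ in $Q_5$, and the classes
$\{yzx,yzy\}$ and $\{x^n\}$ in $Q_6$.
\end{proof}

We turn to Koszulity. The next proof exhibits a finite family of right ideals
which is closed under taking syzygies. This is a simple instance of the idea
behind Koszul filtrations \cite{CTV,Pi}.

\begin{proposition}\label{koszul}
If $j\notin\{1,3,4\}$, then $A=Q_j$ is Koszul.
\end{proposition}

\begin{proof}
In each of these algebras
$R=(x\otimes U_x)\oplus(y\otimes U_y)\oplus(z\otimes U_z)$, where the subspaces
$U_v\subset V$ are spanned by letters, except that $U_z=\spann\{x-y,z\}$ for
$j=5,6$. Write $\ann(v)=\{a\in A:va=0\}$. The second sequence in (\ref{pres})
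shows that
$$
A_+=xA\oplus yA\oplus zA,\qquad \ann(v)=U_vA\ \text{ for }v=x,y,z.
$$
Let $S=\{x,y,z,x-y\}$. We claim that for each $v\in S$ the right ideal $\ann(v)$
is a direct sum, possibly empty, of ideals $wA$ with $w\in S$. For $v=x,y,z$
this follows from the display, because $(x-y)A\subset xA\oplus yA$ meets $zA$
trivially. Since $xA\cap yA=0$, we also have $\ann(x-y)=\ann(x)\cap\ann(y)$,
which is the direct sum of the $wA$ over the letters $w\in U_x\cap U_y$.

Let $(-i)$ denote the shift which raises degrees by $i$. We have exact sequences
$$
0\to\ann(v)(-1)\to A(-1)\to vA\to0\qquad(v\in S).
$$
By the claim, any finite direct sum of modules $(vA)(-i)$ with $v\in S$ is the
quotient of a free module generated in degree $i+1$ by a finite direct sum of
modules $(wA)(-i-1)$ with $w\in S$. Starting from $A_+$ with $i=0$ and
iterating, we obtain the required resolution of $\K$.
\end{proof}

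\begin{proposition}\label{nonkoszul}
No quadratic algebra with Hilbert series $H_1$, $H_3$ or $H_4$ satisfies
{\rm(\ref{dual})}.
\end{proposition}

\begin{proof}
Suppose that $A$ is such an algebra and put $B=A^!$. By (\ref{dual}), $H_B$ is
respectively
\begin{align*}
\frac1{1-3t+3t^2}&=1+3t+6t^2+9t^3+9t^4-27t^6+\cdots,\\
\frac{1+t}{1-2t+2t^3}&=1+3t+6t^2+10t^3+14t^4+16t^5+12t^6-4t^7+\cdots,\\
\frac1{1-3t+3t^2-2t^3}&=1+3t+6t^2+11t^3+21t^4+42t^5+85t^6+\cdots.
\end{align*}
As in \cite{IS}, the negative coefficients exclude $H_1$ and $H_3$.

Let $H_A=H_4$. Extension of scalars and passage to the opposite algebra change
neither $H_A$ nor $H_B$. By Proposition~\ref{list}, we may therefore assume that
$A_2=zV$ for some $z\in V$. Since $a_2=3$, this means that
$(z\otimes V)\cap R=0$. Taking annihilators, we get
$$
W\otimes V^*+R^\perp=V^*\otimes V^*,
$$
where $W=z^\perp\subset V^*$ is a plane. Thus $B_2=WB_1$, and multiplication by
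$B_4$ on the right gives $B_6=WB_5$. So $85=\dim B_6\leq2\dim B_5=84$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $H_{Q_j}=H_j$ and Koszul algebras satisfy (\ref{dual}), the theorem follows
from Propositions~\ref{koszul} and~\ref{nonkoszul}.
\end{proof}

\subsection{Two remarks}

\noindent{\bf 1.} \ Lemma~\ref{persist} places no restriction on the number of
generators. For given $a_1$ and $a_2$, it shows that the quadratic algebras with
$A_2=zV$ for some $z\in V$ have at most $2^{a_2}$ different Hilbert series.

\medskip
\noindent{\bf 2.} \ The proof of Lemma~\ref{degen} also avoids a step of
\cite{IS} which, in the arXiv version, is not correct as stated. Suppose that
$xV=0$, that $Vv\neq0$ for all non-zero $v\in V$, and that $uV\neq A_2\neq Vu$
for all $u\in V$. Formula (2.6) there asserts that $yz\neq0$ in $A$ for every
basis of the form $x,y,z$. The algebra $[yx,\,zx,\,yy=-zz]$ satisfies these
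hypotheses, as one sees from the identity
$(\alpha y+\beta z)(\beta y+\alpha z)=0$, and yet $yz=0$ in it. This algebra has
$a_3\leq1$, so it is covered by the second case in the proof of
Proposition~\ref{list}. The theorems of \cite{IS} stated above are unaffected.

\end{document}
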